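\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[in]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\def\calP{\mathcal{P}}
\def\st{$s$-$t$}

\title{A Simpler Algorithm for Bicriteria Rectilinear Shortest Paths\\ among Rectilinear Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two points $s$ and $t$ in a rectilinear domain with $n$ vertices and $h$ holes, we consider rectilinear \st\ paths that are judged by both their length and their number of links. Wang (2017) gave algorithms for a minimum-link shortest path in $O(n+h\log^{3/2}h)$ time, and for a shortest minimum-link path or a minimum-cost path in $O(n+h^2\log^{3/2}h)$ time. We give a short proof that reduces these problems to one run of Dijkstra's algorithm on a graph with fixed edge weights. It yields $O(n+h\log^{3/2}h)$ time and $O(n+h\log h)$ space for all three types of paths. For the third type we require a \emph{consistent} cost function: extending two paths by the same amount must preserve the comparison of their costs. The earlier proof uses this property without stating it. For arbitrary non-decreasing cost functions we prove only a weaker bound than Wang states, and we show that the stated bound would answer a question of Jin on the 0-1 Knapsack problem.
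\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calP$ be a closed, connected region of the plane bounded by $h+1$ disjoint simple polygons, with $n$ edges in all, each of them horizontal or vertical. Such a region is a \emph{rectilinear domain} with $h$ holes. By a \emph{path} we mean a chain of alternately horizontal and vertical segments in $\calP$, called its \emph{links}. The \emph{measure} of a path $\pi$ is the pair $(L_1(\pi),L_d(\pi))$ formed by its length and its number of links.

Given $s,t\in\calP$, there are three standard notions of an \emph{optimal} \st\ path. A \emph{minimum-link shortest path} minimizes $L_1$ and breaks ties by $L_d$. A \emph{shortest minimum-link path} minimizes $L_d$ and breaks ties by $L_1$. A \emph{minimum-cost path} minimizes $f(L_1,L_d)$, where $f$ is non-decreasing in each argument and can be evaluated in constant time. We call $f$ \emph{consistent} if $f(\mu)\le f(\mu')$ implies $f(\mu+\nu)\le f(\mu'+\nu)$ for all non-negative pairs $\mu,\mu',\nu$. The main example is a charge per unit of length plus a charge per link.

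\subsection{Previous Work}

Yang, Lee, and Wong~\cite{YLW92,YLW95} gave algorithms for all three types, and Chen, Daescu, and Klenk~\cite{CDK} refined them. Wang~\cite{Wang} found an error in these algorithms, repaired it, and made the dependence on $n$ linear. Theorem~1 of~\cite{Wang} states the bounds in the middle column of Table~\ref{tab:results}. We know of no other proof of them. (All our references to~\cite{Wang} are to the arXiv version of March 2017.)

Wang's graph contains a path that is homotopic to an optimal path and equally long, but that may have more links. The search therefore reshapes paths by dragging their segments, and it keeps several paths at each vertex under discarding rules that depend on the type. Corridors are crossed by a second operation, built on histogram partitions, whose correctness takes a long case analysis.

\subsection{Our Results}

We give a single algorithm that runs in $O(n+h\log^{3/2}h)$ time and $O(n+h\log h)$ space (Theorem~\ref{theo:main}). For minimum-link shortest paths this matches~\cite{Wang}. For shortest minimum-link paths and for consistent cost functions, it removes a factor of $h$ from the second term of both bounds. Beyond textbook data structures, the proof uses only trapezoidal decomposition and Dijkstra's algorithm with Fibonacci heaps. It needs no dragging, discarding rules, histogram partitions, or general position assumption.

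\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
 & & Stated in~\cite{Wang} & This paper\\
\midrule
Minimum-link shortest & Time & $O(n+h\log^{3/2}h)$ & $O(n+h\log^{3/2}h)$\\
 & Space & $O(n+h\log h)$ & $O(n+h\log h)$\\
\midrule
Shortest minimum-link, and & Time & $O(n+h^2\log^{3/2}h)$ & $O(n+h\log^{3/2}h)$\\
minimum-cost with consistent $f$ & Space & $O(n+h^2\log h)$ & $O(n+h\log h)$\\
\midrule
Minimum-cost with arbitrary $f$ & Time & $O(n+h^2\log^{3/2}h)$ & $O(n+k\min\{n,h^2\}+kh\log^{3/2}h)$\\
 & Space & $O(n+h^2\log h)$ & $O(n+kh\log h)$\\
\bottomrule
\end{tabular}
\caption{Bounds for one optimal \st\ path. Here $k=O(n)$ is the number of links of a minimum-link shortest path.}
\label{tab:results}
\end{table}

In one respect we fall short of the statement in~\cite{Wang}, which allows every non-decreasing $f$. Our bounds for that case (Theorem~\ref{theo:general}) match the stated ones when $n=O(h)$, but are weaker in general. As Section~\ref{sec:general} explains, the proof in~\cite{Wang} does not cover this case either, because it relies on consistency. We do not treat the query data structures of~\cite{Wang}.

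\subsection{Other Related Work}

For either criterion alone, an optimal path in a triangulated domain can be found in $O(n+h\log h)$ time~\cite{CW,MPSW}. In a simple polygon, and more generally within a homotopy class, one path is best for both criteria at once~\cite{deBerg,HS}. Polishchuk and Mitchell~\cite{PM} compute a shortest path with at most $k$ links in $O(kn\log^2 n)$ time. Kim and Ahn~\cite{KA} compute minimum-link shortest paths in $O(n\log n)$ time when the obstacles have disjoint bounding boxes.

\subsection{Our Techniques}

We build a graph whose edge weights account for links as well as length. Its nodes stand for horizontal and vertical segments, and a turn is an edge between two segments that meet. This is the usual view of link distance, as in Imai and Asano~\cite{IA}.

The main step is to show that $O(h)$ horizontal segments are enough. We use the corridor structure~\cite{KMM,MPSW} and a slight variant of Wang's backbone points. We cut the sequence of rectangles crossed by a path greedily into pieces that a single link can cross, in the spirit of~\cite{deBerg,HS}. Each such link can either be routed through a backbone point or is determined by the corner that precedes it. Links of the second kind give each corner at most one \emph{successor}, and chains of successors can be contracted.

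The turn edges are then represented by auxiliary nodes, an idea used by Feder and Motwani~\cite{FM}. We trade a factor of $\sqrt{\log h}$ between nodes and edges, as Clarkson, Kapoor, and Vaidya~\cite{CKV} did for a different graph.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:graph} defines the graph and proves that it preserves optimal paths, and Section~\ref{sec:compute} shows how to search it. Section~\ref{sec:general} deals with arbitrary cost functions.

\section{Preliminaries}
\label{sec:pre}

A point $p$ has coordinates $x(p)$ and $y(p)$, and we call $y(p)$ its \emph{height}. Pairs are added coordinatewise, and ``no larger'' for pairs means no larger in both coordinates. In asymptotic bounds, $h$ stands for $\max\{h,2\}$. We assume that $\overline{st}$ is not an axis-parallel segment in $\calP$, since that case is trivial and can be detected in $O(n)$ time.

Any chain of axis-parallel segments in $\calP$ can be \emph{tidied} into a path in linear time. We repeatedly delete segments of length zero and replace two consecutive collinear segments by the segment that joins their outer ends. This increases neither the length nor the number of segments.

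A \emph{consistent order} is a total preorder $\preceq$ on non-negative pairs, testable in constant time, such that for all such pairs $\mu,\mu',\nu$,
\[
\mu\preceq\mu+\nu,\qquad\text{and}\qquad \mu\preceq\mu'\ \Longrightarrow\ \mu+\nu\preceq\mu'+\nu .
\]
Both lexicographic orders are consistent, and so is comparison by a consistent cost function. These two properties are all that the usual correctness proof of Dijkstra's algorithm uses, so Fact~\ref{fact:dijkstra} below applies to pairs under any consistent order.

\begin{fact}[Fredman and Tarjan~\cite{FT}]\label{fact:dijkstra}
On a directed graph with $N$ nodes and $M$ edges of non-negative weight, Dijkstra's algorithm finds minimum-weight paths from a source in $O(M+N\log N)$ time and $O(N)$ working space. It only adds and compares weights, and it lists the outgoing edges of each node at most once.
\end{fact}

\begin{fact}[Chan~\cite{Chan}]\label{fact:trap}
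The trapezoidal decomposition of a polygon with $n$ vertices and $h$ holes, obtained by drawing vertical segments from every vertex to the edges immediately above and below it, can be computed deterministically in $O(n+h\log h)$ time.
\end{fact}

The older $O(n+h\log^{1+\epsilon}h)$-time algorithm~\cite{BC}, which is the one used in~\cite{Wang}, would also be fast enough.

\section{The Path-Preserving Graph}
\label{sec:graph}

\subsection{The Corridor Structure}

A \emph{pole} is a maximal vertical segment in $\calP$ that contains $s$, $t$, or a vertical edge of $\calP$. The poles cut $\calP$ into $O(n)$ rectangles, whose closures we call \emph{cells}. Each vertical side of a cell lies in a pole, and each horizontal side lies in an edge of $\calP$. Let $\Gamma$ be the multigraph with the poles as vertices and the cells as edges.

The \emph{range} of a cell is its interval of heights. The range of a sequence of cells is the intersection of their ranges. Two cells on the same side of a pole have disjoint ranges. Hence, if $y$ is in the range of the cells along a simple path of $\Gamma$, then one horizontal segment at height $y$ crosses them all in turn, and its length is their total width.

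We \emph{prune} $\Gamma$ by repeatedly deleting a pole of degree one that contains neither $s$ nor $t$, together with its cell. From now on, poles and cells are those that remain, unless stated otherwise. Let $\calP'$ be their union. A pole is a \emph{junction} if it contains $s$ or $t$ or has degree at least three. All other poles have degree two and are called \emph{inner}. The junctions cut $\Gamma$ into chains of cells, called \emph{corridors}.

\begin{observation}\label{obs:size}
The total degree of the junctions is $O(h)$. In particular, there are $O(h)$ corridors.
\end{observation}
\begin{proof}
Shrinking every maximal vertical segment of $\calP$ to a point gives the unpruned graph and preserves the Euler characteristic. So the number of cells minus the number of poles is $h-1$, and pruning does not change this. Thus $\sum_P(\deg P-2)=2h-2$. At most two terms are negative, and these equal $-1$. The poles of degree at least three therefore have total degree at most $6h$.
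\end{proof}

\subsection{The Backbone Points and the Successors}

Let $R$ be a cell incident to a pole $P$. Go from $P$ through $R$ and onward along the corridor of $R$. Collect cells until the corridor ends, or until one more cell would make the range of the collection empty. The collected cells form the \emph{stretch} of $(P,R)$. We denote its range by $J(P,R)$.

For each junction $P$ and each incident cell $R$, the points of $P$ at heights $\min J(P,R)$ and $\max J(P,R)$ are \emph{backbone points}. So are $s$ and $t$. The \emph{track} $\tau(a)$ of a backbone point $a$ is the maximal horizontal segment in $\calP'$ through $a$, which may be a single point. Its ends lie on poles. A pole is \emph{marked} if it is a junction or contains an end of a track.

A \emph{corner} is a vertex of a cell. Corners of different cells count as different even if they coincide. By Observation~\ref{obs:size}, there are $O(h)$ backbone points, $O(h)$ marked poles, and $O(h)$ corners on marked poles.

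Let $c$ be a corner of a cell $R$ that lies on an inner pole $P$. The \emph{stretch of $c$} is that of $(P,R)$. If $c$ is a lower corner of $R$, put
\[
\eta(c)=\begin{cases}
\max J(P,R)&\text{if the stretch of $c$ reaches the end of the corridor,}\\
\min J(P,R)&\text{otherwise.}
\end{cases}
\]
For an upper corner, exchange $\max$ and $\min$. Move from $c$ along $P$ to height $\eta(c)$, and then horizontally through $R$ and as far as possible in $\calP'$. If this move stops on an inner pole, continue along that pole to the nearer of the two corners that its other cell has there. The corner reached is the \emph{successor} of $c$. If the move stops on a junction, $c$ has no successor.

\subsection{The Graph $G$}

The directed graph $G$ has a \emph{horizontal node} for each backbone point, and a \emph{vertical node} for each corner, for $s$, and for $t$. The weight of an edge is a pair that records a length and a number of turns. There are two kinds of edges.
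\begin{enumerate}
\item \emph{Turn edges.} Suppose that the track of a horizontal node $a$ meets the pole of a vertical node $c$. Then $G$ has the edge $c\to a$. If the pole is marked, $G$ also has the edge $a\to c$. These edges have weight $(\|a-c\|_1,1)$ and stand for the two segments that join $a$ and $c$ along the track and the pole.
\item \emph{Successor edges.} If $c'$ is the successor of $c$, then $G$ has the edge $c\to c'$. It stands for the three segments that define the successor. Its weight is $(\ell,2)$, where $\ell$ is their total length.
\end{enumerate}
A \emph{route} is a walk in $G$ from either node of $s$ to either node of $t$. Its \emph{measure} is its total weight plus $(0,1)$.

\begin{observation}\label{obs:sound}
Every route can be converted, in time linear in its number of edges, into an \st\ path of no larger measure.
\end{observation}
\begin{proof}
Concatenate the segments for which the edges stand. At each intermediate node, the arriving and leaving segments both have the orientation of the node, so we can merge them. The number of segments is then one more than the total number of turns in the weights. Now tidy the chain.
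\end{proof}

The converse is the heart of the proof.

\begin{lemma}\label{lem:target}
For every \st\ path $\pi$ in $\calP$, there is a route of no larger measure.
\end{lemma}
\begin{proof}
\emph{The cells of $\pi$.} Consider for the moment all poles and cells, pruned or not. Let $P_0$ be the pole of $s$. If $P_{i-1}$ is not the pole of $t$, then after its last visit to $P_{i-1}$ the path $\pi$ crosses a cell $R_i$ from side to side and arrives at a new pole $P_i$. This gives a simple path of $\Gamma$ from the pole of $s$ to the pole of $t$. Such a path survives the pruning and consists of entire corridors. Within the crossing of each $R_i$, choose a \emph{sample point} on a horizontal link of $\pi$.

If the first link of $\pi$ is horizontal, put a \emph{dummy cell} in front of the sequence $R_1,R_2,\ldots$. It has width $0$ and range $\{y(s)\}$, and $s$ serves as its sample point and its only corner. If the last link is horizontal, append a dummy cell for $t$ in the same way. Let $e$ be the number of dummy cells and $m$ the number of horizontal links of $\pi$. Since links alternate,
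\[
L_d(\pi)=2m+1-e .
\]

\emph{The runs.} Cut the sequence of cells into \emph{runs} by repeatedly removing the longest prefix with a non-empty range. Let the runs have ranges $K_1,\ldots,K_r$ and total widths $w_1,\ldots,w_r$. Grouping the cells by the links that contain their sample points also cuts the sequence into pieces with non-empty ranges, and there are at most $m$ of these. By induction, the $j$-th run ends no earlier than the $j$-th piece. Hence $r\le m$.

Let $c_0=s$ and $c_r=t$. For $1\le j<r$, the range of the first cell of run $j+1$ is disjoint from $K_j$. Let $c_j$ be the corner of that cell that lies on the pole between the two runs and is nearest in height to $K_j$. Then $y(c_j)\notin K_j$, and $y(c_j)$ lies between any height in $K_j$ and any height in $K_{j+1}$. For $y\in K_j$, put
\[
g_j(y)=|y(c_{j-1})-y|+w_j+|y-y(c_j)| .
\]
This is the length needed to get from $c_{j-1}$ to $c_j$ when run $j$ is crossed at height $y$.

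Some sample point of run $j$ has height at least $\min K_j$, and some has height at most $\max K_j$. On the part of $\pi$ between these two points there is thus a point with a height $z_j\in K_j$. These points appear along $\pi$ in the order of $j$. So the vertical links of $\pi$ have total length at least $|y(s)-z_1|+|z_1-z_2|+\cdots+|z_r-y(t)|$. The horizontal links have total length at least $\sum_j w_j$. Since $y(c_j)$ lies between $z_j$ and $z_{j+1}$, we obtain
\begin{equation}\label{eq:length}
\sum_{j=1}^r\min g_j\ \le\ \sum_{j=1}^r g_j(z_j)\ \le\ L_1(\pi).
\end{equation}

\emph{Crossing one run.} We claim that $G$ has a walk of weight $(\min g_j,2)$ from the vertical node $c_{j-1}$ to the vertical node $c_j$. Fix $j$, and write $c,c',K,g$ for $c_{j-1},c_j,K_j,g_j$. We will use the following consequence of the maximality of the run.
\begin{itemize}
\item[($*$)] If the last pole of the run is inner, then a horizontal move in $\calP'$ that crosses the run stops on that pole.
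\end{itemize}
Indeed, the only other cell at that pole is the first cell of the next run, whose range misses $K$.

Call a height $y\in K$ \emph{anchored} if the segment that crosses the run at height $y$ contains a backbone point $a$. In that case $\tau(a)$ meets the poles of $c$ and $c'$, and the pole of $c'$ is marked by ($*$). So $c\to a\to c'$ is a walk of weight $(g(y),2)$, and the claim holds whenever some minimizer of $g$ is anchored. This settles a run with a dummy cell, for which we take $a=s$ or $a=t$. It also settles the case where $j=1$ and $y(s)\in K$.

In the remaining cases, after a reflection if necessary, either $j=1$ and $s$ is below $K$, or $c$ is a lower corner and $K_{j-1}$ is below $c$. Then $y(c)\le\min K$, so $g$ is non-decreasing and $\min K$ is a minimizer. If moreover $c'$ is above $K$, then $g$ is constant.

Suppose that all poles of the run, including the first and the last, are inner. Then the run is the stretch of $c$, and it does not reach the end of the corridor. Thus $\eta(c)=\min K$, and by ($*$) the successor of $c$ is $c'$. The successor edge is the required walk.

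Otherwise, the junctions cut the run into \emph{parts}: a \emph{head} if the first pole is inner, then zero or more entire corridors, and then a \emph{tail} if the last pole is inner. We say that $\min K$ \emph{comes from} a part if it is the minimum of the range of that part, and likewise for $\max K$. Each of the two comes from some part. We make three observations.
\begin{enumerate}
\item[(a)] \emph{If $\min K$ or $\max K$ comes from an entire corridor, it is anchored.} Such a corridor has a non-empty range, so it is a stretch that starts at a junction.

\item[(b)] \emph{If $\min K$ comes from the tail and $c'$ is below $K$, then $\min K$ is anchored. The same holds for $\max K$ if $c'$ is above $K$.} In either case the range of the next cell misses the range of the tail. So the tail is a stretch that starts at a junction.

\item[(c)] \emph{If $\min K$ comes from the head, it is anchored.} Let $S$ be the stretch that starts at the junction ending the head and goes backward through the head. Run $j-1$ cannot begin in $S$, since it would then have continued through the head. Hence every cell of $S$ outside the head belongs to run $j-1$. The range of such a cell contains $K_{j-1}$, so its lower side is below $c$. The ranges of $S$ and of the head therefore have the same minimum.
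\end{enumerate}
Assume that no minimizer of $g$ is anchored. By (a) and (c), there is a tail and $\min K$ comes from it. By (b), $c'$ is then above $K$, so $\max K$ is a minimizer too. By (a) and (b), there is a head and $\max K$ comes from it. The head is the stretch of $c$ and reaches the end of its corridor, so $\eta(c)=\max K$. By ($*$), the successor of $c$ is $c'$, and the successor edge is again the required walk. This proves the claim.

\emph{The route.} Concatenate the $r$ walks. No run contains two dummy cells, by our assumption on $\overline{st}$. So each dummy cell gives a first or last edge of weight $(0,1)$, which joins the two nodes of $s$ or the two nodes of $t$. Deleting these $e$ edges leaves a route of measure $(\sum_j\min g_j,\ 2r+1-e)$. The lemma follows from~\eqref{eq:length} and $r\le m$.
\end{proof}

\paragraph{Remark.}
The corners inside corridors matter. Take a corridor of three cells with ranges $[0,10]$, $[-10,10]$, and $[-10,1]$. A path that enters at height $10$ and leaves at height $-10$ needs one vertical link, but it needs two if it must cross at a height in $[0,1]$. So replacing such a corridor by a rectangle, as in the reduced domain of~\cite{Wang}, can change the number of links.

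\section{Computing an Optimal Path Using $G$}
\label{sec:compute}

By Observation~\ref{obs:sound} and Lemma~\ref{lem:target}, it remains to find a best route. We first compute everything except the turn edges, which may be too numerous, and then represent those compactly.

\subsection{Computing the Tracks and the Successors}

\begin{lemma}\label{lem:build}
The nodes of $G$, the tracks, the marked poles, and the successor edges can be computed in $O(n+h\log h)$ time.
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:trap}, breaking ties symbolically and merging pieces of zero width. This gives all poles and cells, except for the poles of $s$ and $t$, which we insert by a linear scan. Pruning takes $O(n)$ time.

As the start of a stretch advances along a corridor, its end never moves back. One sweep in each direction therefore finds all stretches of the corridor in linear time. During a sweep, the usual monotone queues for a sliding window maintain the highest lower side and the lowest upper side. This gives all backbone points and all values $\eta(c)$, each with a cell side that attains its height.

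It remains to find the two poles on which the maximal horizontal segment in $\calP'$ through a given cell side ends. Applying Fact~\ref{fact:trap} with the axes exchanged gives the maximal horizontal segment in $\calP$ through that side. Each of its ends lies on a vertical edge, and so on a known pole, which may have been pruned. The pruned part of $\Gamma$ consists of trees, each hanging from one remaining pole. A horizontal segment follows a simple path of the unpruned graph, so it cannot come back after entering such a tree. We thus replace a pruned end pole by the pole from which its tree hangs. After one traversal of the trees, this takes constant time. For the tracks of $s$ and $t$, we find the segments in $\calP$ by a linear scan and trim them in the same way.
\end{proof}

\subsection{Compressing the Graph}

\begin{lemma}\label{lem:network}
Let $A$ be a set of horizontal segments and $B$ a set of vertical segments, or vice versa, each of size at most $m$, where $m\ge4$. There is an acyclic graph with $O(m\sqrt{\log m})$ nodes, among them an input for each segment of $A$ and an output for each segment of $B$, in which an input reaches an output if and only if their segments meet. A description of the graph can be built in $O(m\log m)$ time and space. From it, the outgoing edges of any node can be listed on demand, in $O(m\log^{3/2}m)$ time for all nodes together.
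\end{lemma}
\begin{proof}
Say $A$ is horizontal. Build a segment tree whose leaves are the distinct $x$-coordinates of the segments of $B$. Store each segment of $A$ at the $O(\log m)$ tree nodes that cover its $x$-interval. Assign each segment of $B$ to all tree nodes from its leaf to the root. Two segments meet if and only if they share a tree node and the height of the horizontal one lies in the $y$-interval of the vertical one.

At a tree node, let $a_1,\ldots,a_q$ be the stored segments in order of height. Each segment of $B$ assigned to the node meets a contiguous sublist. All lists and the limits of all sublists are found in $O(m\log m)$ time, by inserting the heights and the vertical endpoints into the tree in sorted order. We now connect each sublist to its output.

Let $b=\lceil\sqrt{\log m}\,\rceil$. For $0\le i\le3$, cut the list into \emph{$i$-blocks} of $b^i$ consecutive segments, ignoring an incomplete last block. The $0$-blocks are the inputs. Every other block gets a node, with edges from its $b$ sub-blocks. For each $j\ge1$, every sequence of $2^j$ consecutive $3$-blocks also gets a node, with edges from its two halves, as in the sparse table of~\cite{BF}. This creates $O(q/b+(q/b^3)\log m)=O(q/b)$ nodes and $O(q)$ edges, which we store explicitly. Over the whole tree there are $O(m\log m/b)$ new nodes.

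Consider a sublist. The $3$-blocks inside it are covered exactly by at most two of the nodes, which may overlap, and we join these to the output. For $i=0,1,2$, consider the $i$-blocks inside the sublist that are not part of an $(i+1)$-block inside it. They form at most two \emph{rows}, each of fewer than $2b$ consecutive blocks. Every block in a row also gets an edge to the output. This gives the required reachability.

We do not store the edges of a row. We keep one record at its first block, naming its last block and the output. There are $O(m\log m)$ records in all. To list the edges of a block, inspect the records at that block and at the $2b$ preceding blocks of its level. This costs $O(b)$ time per block and per record, or $O(bm\log m)$ in total.
\end{proof}

\begin{lemma}\label{lem:compress}
There is a graph $G^*$ with $O(h\sqrt{\log h})$ nodes and non-negative weights that contains the nodes of $s$ and $t$, and whose routes have the same measures as those of $G$. Building its description and listing the outgoing edges of every node once take $O(n+h\log^{3/2}h)$ time and $O(n+h\log h)$ space.
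\end{lemma}
\begin{proof}
\emph{The turn edges.} A turn edge $u\to v$ starts at a horizontal or a vertical node, and $v$ lies in one of the four closed quadrants of $u$. For each of these eight classes we use one graph from Lemma~\ref{lem:network}, with $m=O(h)$. We describe the two northeast classes; the others are symmetric.

Let $a$ be a horizontal node and $c$ a vertical node on a marked pole. There is a northeast edge $a\to c$ exactly when the part of $\tau(a)$ to the right of $a$ meets the part of the pole below $c$. There is a northeast edge $c\to a$ exactly when the part of the pole above $c$ meets the part of $\tau(a)$ to the left of $a$. (All these parts are closed.) In each class, the parts belonging to the start nodes form $A$, and those belonging to the end nodes form $B$. We add an edge from each start node to its input, and identify each output with its end node.

The corners on unmarked poles can share inputs. Call a maximal sequence of consecutive unmarked poles of a corridor a \emph{section}. There are $O(h)$ sections. A track $\tau(a)$ that meets an unmarked pole does not end there, so it crosses both cells of that pole. It therefore crosses the whole section, and it passes on or above every lower corner and on or below every upper corner on these poles. Since $a$ lies on a junction, it is to the left of the whole section or to the right of it. So for each section we add one of its poles to $A$, and join every lower corner on the section to that input. We do this in the northeast and northwest classes that start at vertical nodes. Upper corners are treated likewise in the two southern classes.

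Now each turn edge is represented by a path through one of the eight graphs, and each such path represents a turn edge of the corresponding class. To assign weights in a northeast graph, let $\phi(u)=x(u)+y(u)$ for the nodes $u$ of $G$. For a new node $z$, let $\phi(z)$ be the maximum of $\phi(u)$ over the start nodes $u$ that reach $z$ within this graph. One pass in topological order computes these values. An edge $z\to z'$ gets length $\phi(z')-\phi(z)$. It counts one turn if $z$ is a node of $G$, and none otherwise. All lengths are non-negative, because an end node lies northeast of every start node that reaches it. Along a path from $u$ to $v$, the weights add up to $(\phi(v)-\phi(u),1)=(\|u-v\|_1,1)$, as required.

\emph{The successor edges.} There may still be $\Theta(n)$ nodes on unmarked poles, but only successor edges enter them. Declare the vertical nodes on marked poles to be \emph{kept}. From each of them in turn, follow successors until there is none, or until we arrive at a node that is kept or has already been visited. In the last case, keep that node too. Each start adds at most one kept node, so $O(h)$ vertical nodes are kept.

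The vertical nodes that are neither kept nor visited lie on no route, and we delete them. Every remaining vertical node that is not kept now has exactly one incoming edge. These nodes therefore form disjoint chains, each of which follows a kept node $u$. Walk along each chain and move every edge that leaves the chain to $u$, adding the weight of the part of the chain that it skips. Then delete the chain, saving a copy for reporting paths. A chain node has at most three outgoing edges, so this takes $O(n)$ time and gives $O(n)$ edges. The result is $G^*$.
\end{proof}

\subsection{Searching the Graph}

\begin{theorem}\label{theo:main}
For any consistent order, an \st\ path of minimum measure can be computed in $O(n+h\log^{3/2}h)$ time and $O(n+h\log h)$ space. In particular, these bounds hold for minimum-link shortest paths, for shortest minimum-link paths, and for minimum-cost paths under a consistent cost function.
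\end{theorem}
\begin{proof}
Run Dijkstra's algorithm on $G^*$, with initial label $(0,1)$ at both nodes of $s$, and take the better of the two nodes of $t$. The bounds follow from Lemma~\ref{lem:compress} and Fact~\ref{fact:dijkstra}. The route found visits no node twice, so it expands to a route of $G$ with $O(n)$ edges. Convert it to a path by Observation~\ref{obs:sound}. By Lemma~\ref{lem:target}, no \st\ path is better.
\end{proof}

\section{The General Cost Functions}
\label{sec:general}

We now let $f$ be any non-decreasing function. Observation~\ref{obs:sound} and Lemma~\ref{lem:target} do not depend on $f$, so the same graph can be used.

\begin{theorem}\label{theo:general}
Let $k$ be the number of links of a minimum-link shortest \st\ path. Then $k=O(n)$, and for any non-decreasing $f$ a minimum-cost \st\ path can be computed in $O(n+k\min\{n,h^2\}+kh\log^{3/2}h)$ time and $O(n+kh\log h)$ space.
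\end{theorem}
\begin{proof}
The proof of Lemma~\ref{lem:target} uses $O(n)$ runs, so $k=O(n)$. We compute $k$ by Theorem~\ref{theo:main}. A path with more than $k$ links costs at least as much as a minimum-link shortest path, so it can be ignored.

Suppose that two nodes $c$ and $c'$, in this order on one chain in the proof of Lemma~\ref{lem:compress}, are joined to the same input. The part of the chain between them has length at least $\|c-c'\|_1\ge\phi(c')-\phi(c)$. So the edge moved from $c$ has no larger weight than the edge moved from $c'$, and we omit the latter. As there are $O(h)$ kept nodes and $O(h)$ inputs, $G^*$ is left with $O(\min\{n,h^2\}+h\log^{3/2}h)$ edges.

For $j=0,\ldots,k-1$ and every node, compute the least length of a walk with exactly $j$ turns that leads there from a node of $s$. The edges without turns form an acyclic graph, so each $j$ takes one pass over the edges. The table has $O(kh\sqrt{\log h})$ entries. Among the at most $2k$ routes obtained at the nodes of $t$, convert one of least cost.
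\end{proof}

The stronger bound stated in~\cite{Wang} rests on Rule($a_2$) of that paper, which keeps only the cheaper of two paths with the same last segment. To justify the rule, Section~3.3 of~\cite{Wang} argues from monotonicity that the cheaper path stays no more expensive when both are extended equally. This property is consistency, and monotonicity does not imply it. For instance, shortest paths with at most $\kappa$ links correspond to the function $f_\kappa(\ell,j)$ that equals $\ell$ for $j\le\kappa$ and $\infty$ otherwise. The measure $(1,\kappa)$ is cheaper than $(2,\kappa-2)$, but the comparison is reversed when $(1,2)$ is added to both.

The next observation suggests that this gap will be hard to close.

\begin{observation}\label{obs:knapsack}
Suppose that a minimum-cost path can be computed in $O(n+h^2\log^{3/2}h)$ time for the functions $f_\kappa$. Then 0-1 Knapsack with $h$ items of positive integer weights $w_i$ and profits $v_i$ can be solved in $O(\sum_i w_i+h^2\log^{3/2}h)$ time.
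\end{observation}
\begin{proof}
Let $s=(0,0)$ and $t=(2h+1,0)$. For $0\le i\le h$, draw the segment from $(2i,0)$ to $(2i+1,0)$. For each item $i$, join $(2i-1,0)$ to $(2i,0)$ by two branches. The upper branch climbs to $(2i,1)$ in $w_i+1$ equal steps, each going up and then right, and then descends vertically. It has length $3$ and $2w_i+3$ links. The lower branch goes down by $1+v_i$, right, and back up. It has length $3+2v_i$ and $3$ links. Taking the upper branches for a set $S$ of items gives a path of measure
\[
\Bigl(4h+1+2\sum_{i\notin S}v_i,\ \ 4h+1+2\sum_{i\in S}w_i\Bigr).
\]

Let $\calP$ be the closed $\epsilon$-neighborhood of the drawing in the $L_\infty$ metric, where $\epsilon$ is a sufficiently small constant divided by $\sum_i w_i$. It has $h$ holes and $O(\sum_i w_i)$ vertices. Any \st\ path in $\calP$ traverses a branch of every item, which specifies a set $S$. It needs a separate link for each link of the drawn path for $S$, and it saves only $O(\epsilon)$ in length on each, which is less than $1$ in total. So for a capacity $W$ and $\kappa=4h+1+2W$, a minimum-cost path under $f_\kappa$ gives a most profitable set of weight at most $W$.
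\end{proof}

Let $w_{\max}$ be the largest weight. Jin~\cite{Jin} solves 0-1 Knapsack in $O(h+w_{\max}^2\log^4w_{\max})$ time, and asks whether $O(hw_{\max})$ time is possible up to polylogarithmic factors. Under the hypothesis of Observation~\ref{obs:knapsack} the answer would be yes: use Jin's algorithm when $w_{\max}\le h$, and the observation otherwise. This does not refute the bound stated in~\cite{Wang} for arbitrary $f$, and we leave that bound open.

\end{document}
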